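# Cellular Interference Alignment with Interleaved Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ntranos, Maddah-Ali and Caire showed that one-shot linear beamforming achieves $M/2$ degrees of freedom (DoFs) per sector, or $M/2-1/6$ for odd $M$, in the uplink of a sectored cellular system with $M$ antennas per node and decoded-message passing. They also showed that this is optimal among one-shot schemes that decode every message as a whole. In this work we keep the network, the one-shot precoding and the restriction of the backhaul to decoded data, and let neighboring receivers interleave the decoding of their streams. We prove that every sector of an arbitrarily large network can carry $d$ streams if and only if $7d+1\le 4M$. The optimal one-shot efficiency is therefore $4/7$ DoFs per antenna as $M$ grows. For networks with intra-cell interference and joint processing within each cell, we improve the known DoFs for every $M$ without any interleaving. Finally, we show that the information-theoretic optimum with $L$ layers per message is $M(1-1/\lceil 3L/2\rceil)$ DoFs per sector.

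## I. Introduction

Interference alignment gives every user of an interference channel half of its interference-free DoFs [2], [3], but in general it needs an unbounded number of symbol extensions or signal levels. Linear schemes that work in one shot must satisfy much stricter feasibility conditions [4]–[6], and in a fully connected network their per-user DoFs vanish as the network grows.

Ntranos, Maddah-Ali and Caire [1] overcame this difficulty in sectored cellular networks by letting each receiver pass its decoded message to its neighbors. They determined the optimal one-shot DoFs per sector to be

$$
d_0(M)=\begin{cases}M/2,& M\text{ even},\\ M/2-1/6,& M\text{ odd}.\end{cases}
$$

Their framework has been extended to omni-directional cells [7], to the downlink [8], and to transmitters that know only the topology [9]. Alignment and cancellation have also been combined in fully connected networks [10], [11]. Higher DoFs are known when the backhaul carries quantized observations or combinations of interfering symbols [12]–[14]. To our knowledge, $d_0(M)$ has remained the best one-shot result for the sectored uplink when the backhaul carries only decoded data.

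Here we observe that a multiple-antenna user sends several streams, and that these need not be decoded consecutively. Alternating between the layers of different users is a known idea. It appears in ZigZag decoding [16], and Khina, Philosof and Laifenfeld [15] used it to improve finite-SNR rates in the Wyner model. We determine how much it contributes to interference alignment. Our results are the following.

- *One-shot schemes.* The largest number of streams that every sector can carry is exactly $\lfloor(4M-1)/7\rfloor$. The average DoFs exceed $d_0(M)$ for every $M\ge9$.
- *Joint processing within cells.* In the model of [1, Theorem 3], with messages decoded as a whole, $d_0(M)$ can be exceeded for every $M$.
- *Arbitrary schemes.* We find the optimal DoFs for every $M$ and every number of layers. With one layer, no code of any kind exceeds $M/2$ without joint processing.

This paper is organized as follows. Section II describes the model. Section III gives the achievability and converse theorems for one-shot schemes. Section IV treats intra-cell interference, Section V treats arbitrary coding schemes, and Section VI concludes.

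## II. Problem Formulation

### A. Cellular Model

We use the channel model of [1]. Each cell has three sectors, each sector has one user, and all transmitters and receivers have $M$ antennas. The receiver of sector $v$ observes

$$
\mathbf y_v=\mathbf H_{vv}\mathbf x_v+\sum_{u\in\mathcal N(v)}\mathbf H_{vu}\mathbf x_u+\mathbf z_v, \tag{1}
$$

where $\mathcal N(v)$ is the set of interfering neighbors, $\mathbf z_v$ is standard complex Gaussian noise, and every input has average power at most $P$. The matrices $\mathbf H_{vu}\in\mathbb C^{M\times M}$ are drawn once from a distribution with a joint density, and are known to all nodes. All our results hold with probability one.

### B. Interference Graph

Let $\omega=e^{2\pi i/3}$. The set of sectors $\mathcal V$ consists of the Eisenstein integers $z=a+b\omega$ with $|\mathrm{Re}\,z|\le\rho$ and $|\mathrm{Im}\,z|\le\sqrt3\rho/2$. Let $\Lambda_0$ be the lattice of points with $a+b\equiv0\pmod 3$, and let $\Delta(z)=\{z,z+\omega,z+\omega+1\}$. The triangles $\Delta(z)$ with $z\in\Lambda_0$ are the cells.

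**Definition 1 (Interference Graph).** The graph $\mathcal G(\mathcal V,\mathcal E)$ joins two sectors if they lie in a common triangle $\Delta(z)$ with $z\notin\Lambda_0$. The graph $\hat{\mathcal G}$ joins, in addition, the sectors of each cell. ◊

The following coordinates will be convenient. The lattice $\Lambda_0$ has basis $\xi=\omega-1$, $\eta=1+2\omega$. For $p\in\Lambda_0$ put

$$
A(p)=p+1,\qquad B(p)=p+2+\omega,\qquad C(p)=p+1+\omega .
$$

This divides the sectors into three *types* $A,B,C$. The triangles $\Delta(z)$ form three families:

$$
\begin{aligned}
T(p)&=\{A(p),\,B(p),\,C(p)\},\\
T'(p)&=\{A(p+\eta),\,B(p+\xi),\,C(p)\},\\
K(p)&=\{A(p+\xi),\,B(p+\xi-\eta),\,C(p)\}.
\end{aligned}
$$

The triangles $K(p)$ are the cells. Every sector lies in exactly one triangle of each family, and every edge of $\mathcal G$ lies in exactly one triangle $T$ or $T'$. In each family, $|\mathcal V|/3+\mathcal O(\sqrt{|\mathcal V|})$ triangles meet $\mathcal V$, and all but $\mathcal O(\sqrt{|\mathcal V|})$ of them are contained in $\mathcal V$. Throughout, $M$ is fixed as the network grows.

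### C. Network Interference Cancellation

**Definition 2 (Layered Decoding).** In an $L$-layer scheme, each user splits its message into at most $L$ independent layers. A decoding order $\prec$ is a total order on all the layers in the network. When the turn of a layer comes, the receiver of its own sector decodes it from its observation and from the layers already decoded by itself and its neighbors. It then passes the layer to its neighbors. ◊

The framework of [1] is the case $L=1$. For every $L$, the backhaul carries only decoded information bits, and only from the sector that owns them to its neighbors. For $L>1$, two neighbors may exchange data in both directions.

### D. Problem Statement

Our goal is to maximize the average DoFs $\bar d=|\mathcal V|^{-1}\sum_v d_v$, where $d_v=\lim_{P\to\infty}R_v(P)/\log P$ and $R_v(P)$ is the rate of user $v$.

In a *one-shot* scheme, user $v$ sends a set $\mathcal S_v$ of $d_v$ independently coded streams, and each layer is a set of consecutively decoded streams. Stream $s$ has a transmit vector $\mathbf v_s\in\mathbb C^M$ and a receive filter $\mathbf u_s\in\mathbb C^M$. Streams that are already decoded are subtracted and the others are zero-forced. Hence we require, for all $v$ and all $s\in\mathcal S_v$,

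$$
\mathbf u_s^{\mathsf T}\mathbf H_{vu}\mathbf v_t=0\qquad\text{for all }u\in\mathcal N(v)\cup\{v\}\text{ and }t\in\mathcal S_u\text{ with }t\succ s, \tag{2}
$$

$$
\mathbf u_s^{\mathsf T}\mathbf H_{vv}\mathbf v_s\ne0. \tag{3}
$$

For $L=1$ these are the alignment conditions of [1], up to a change of basis at each user. When $L$ is not specified, every stream may be its own layer.

## III. Networks with No Intra-Cell Interference

Our main results are the following achievability and converse theorems for $\mathcal G(\mathcal V,\mathcal E)$.

**Theorem 1.** *Let $M\ge2$, and write $M=7k+r$ with $k\ge0$ and $2\le r\le8$. There is a one-shot scheme with*

$$
d_v\ge\Big\lfloor\frac{4M-1}{7}\Big\rfloor\quad\text{for all }v\in\mathcal V,\qquad\text{and}\qquad \bar d\ge4k+d_0(r).
$$

*Moreover, if $L\equiv1\pmod4$ and $(7L+1)/4$ divides $M$, there is a one-shot $L$-layer scheme with $d_v=4LM/(7L+1)$ for all $v$.*

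**Theorem 2.** *Every one-shot $L$-layer scheme, with any decoding order, satisfies*

$$
\bar d\le\min\Big\{\frac{4M-1}{7},\ \frac{4LM}{7L+1}\Big\}+\mathcal O\big(1/\sqrt{|\mathcal V|}\big).
$$

Together, the theorems show that $d$ streams per sector are feasible in networks of every size if and only if

$$
7d+1\le4M .
$$

They determine the optimal average DoFs of large networks exactly when $M\equiv2\pmod7$, and within $11/21$ for every $M\ge 2$. For $M=9,16,23$ the optimum is $5,9,13$, whereas $d_0(M)=13/3,\,8,\,34/3$. The case $k=0$ of Theorem 1 recovers the value in [1, Theorem 1].

**Remark 1.** Conditions (2) and (3) still hold if any of the cross-link matrices are scaled or set to zero. The scheme is therefore topologically robust on $\mathcal G$ in the sense of [1]. ◊

### A. Achievability

To see where the gain comes from, consider two users. After inverting the direct links and ignoring noise, we have $\mathbf y_1=\mathbf x_1+\mathbf G\mathbf x_2$ and $\mathbf y_2=\mathbf x_2+\mathbf G'\mathbf x_1$. Take a generic vector $\mathbf w_0$ and put $\mathbf w_j=(\mathbf G\mathbf G')^{-j}\mathbf w_0$. User 1 sends $a_j$ along $\mathbf w_j$ for $0\le j\le M-1$, and user 2 sends $b_j$ along $\mathbf G^{-1}\mathbf w_j$ for $0\le j\le M-2$. Receiver 1 resolves $a_{M-1}$ and the sums $a_j+b_j$, and receiver 2 resolves the sums $b_j+a_{j+1}$. The order $a_{M-1},b_{M-2},a_{M-2},\dots$ then recovers $2M-1$ streams, whereas whole-message decoding allows only $M$.

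In the cellular network we will let each user alternate in this way with its four neighbors in turn. To prove that suitable beamformers exist, we assign each zero-forcing equation either to a transmit vector or to a receive filter. For $s\in\mathcal S_v$, let $\mathcal I(s)$ be the set of streams of neighbors of $v$ that are decoded after $s$.

**Lemma 1.** *Fix an order of the streams, with $d_v\le M$ for all $v$. Suppose that each $\mathcal I(s)$ is partitioned into $\mathcal X(s)$ and $\mathcal R(s)$ so that the following hold.*

1. *Every stream $t\in\mathcal S_u$ belongs to $\mathcal X(s)$ for at most $M-d_u$ streams $s$.*
2. *For all $s\in\mathcal S_v$ and $t\in\mathcal R(s)$,*
$$|\{t'\in\mathcal R(s):t'\succeq t\}|\le M-d_v+|\{s'\in\mathcal S_v:s'\succ t\}|.$$
3. *For every ordered pair of neighbors $(v,u)$, the set $\mathcal S_u$ can be arranged in a priority list such that, for each $s\in\mathcal S_v$, the set $\mathcal X(s)\cap\mathcal S_u$ is the intersection of $\mathcal I(s)$ with an initial segment of the list.*

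*Then (2) and (3) have a solution with probability one.*

*Proof.* See Appendix A. ∎

We now show that, for all $k\ge0$ and $m\ge1$, every user can send $d=4k+m$ streams with $M=7k+2m$ antennas. Put $\delta=M-d=3k+m$. The smallest new case is $k=m=1$, with five streams and nine antennas. Appendix B derives Theorem 1 from this construction. We describe it on the infinite graph, since conditions 1–3 are preserved when users are deleted.

*The decoding order.* The streams of a user of type $X$ are divided into a group $X_0$ of size $m$ and groups $X_1,\dots,X_4$ of size $k$. For $p=i\xi+j\eta$, each group of user $X(p)$ receives a time stamp equal to $40i+60j$ plus the following value.

| Type | $X_0$ | $X_1$ | $X_2$ | $X_3$ | $X_4$ |
|---|---|---|---|---|---|
| $A$ | 23 | 14 | 22 | 32 | 40 |
| $B$ | 25 | 24 | 32 | 42 | 50 |
| $C$ | 45 | 40 | 50 | 64 | 74 |

Groups are decoded by increasing time stamp. Within the two kinds of triangles, the resulting orders are

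$$
\begin{aligned}
T&:\ A_1,\ A_2,\ A_0,\ B_1,\ B_0,\ [A_3B_2],\ [C_1A_4],\ B_3,\ C_0,\ [B_4C_2],\ C_3,\ C_4,\\
T'&:\ C_1,\ C_0,\ C_2,\ [B_1C_3],\ B_0,\ B_2,\ [A_1C_4],\ [A_2B_3],\ A_0,\ B_4,\ A_3,\ A_4 .
\end{aligned}\tag{4}
$$

A bracket contains two groups with equal stamps. Their streams are decoded alternately, starting with the group on the left, which we call the *leader*. Each group lies in at most one bracket, so the remaining ties can be broken arbitrarily, with each bracket and each unbracketed group kept together.

*The assignment.* All streams $s$ of a group $G$ have the same set $\mathcal X(s)$, given in Table I. The table refers to two of the four neighbors of each receiver:

- for type $A$, the $B$ and the $C$ in its triangle $T$;
- for type $B$, the $C$ in its triangle $T$ and the $A$ in its triangle $T'$;
- for type $C$, the $B$ and the $A$ in its triangle $T'$.

Streams of the other two neighbors are never placed in $\mathcal X(s)$.

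We say that a stream is *later than* $G$ if its stamp is strictly larger. Let $\mathrm{nb}(G)$ be the number of streams of the four neighbors that are later than $G$, and let $\mathrm{own}(G)$ be the number of the user's own streams that are later than $G$. Both can be read from (4). Let $\ell(G)=1$ if $G$ is a leader and $\ell(G)=0$ otherwise, and define

$$
\mathrm{need}(G)=\mathrm{nb}(G)+\ell(G)-\mathrm{own}(G)-\delta .
$$

**Table I.** The assignment of equations. The groups of each user appear in decoding order.

| $G$ | $\mathcal X(s)$ for $s\in G$ | nb | own | need | Rows that contain $G$ |
|---|---|---|---|---|---|
| $A_1$ | $B_1B_2B_3;\ C_0C_2$ | $10k+2m$ | $3k+m$ | $4k+1$ | $B_0,B_1,B_2,C_3$ |
| $A_2$ | $B_1;\ C_0C_2C_3C_1$ | $9k+2m$ | $2k+m$ | $4k+1$ | $B_0,C_2,C_3,C_4$ |
| $A_0$ | $B_1;\ C_0C_2C_3C_1$ | $9k+2m$ | $2k$ | $4k+m$ | $B_0,B_1,B_2,B_3$ |
| $A_3$ | $C_0C_2C_3$ | $6k+m$ | $k$ | $2k+1$ | $B_0,B_2,C_3,C_4$ |
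| $A_4$ | $B_3B_4$ | $5k+m$ | $0$ | $2k$ | $B_0,B_1,B_2,B_3$ |
| $B_1$ | $C_4C_1C_3;\ A_0A_4A_1$ | $11k+2m$ | $3k+m$ | $5k+1$ | $A_0,A_1,A_2,C_1$ |
| $B_0$ | $C_4;\ A_0A_4A_1A_3A_2$ | $11k+2m$ | $3k$ | $5k+m$ | $C_0,C_1,C_2,C_3$ |
| $B_2$ | $C_4C_1;\ A_0A_4A_1A_3$ | $10k+2m$ | $2k$ | $5k+m$ | $C_0,A_1,C_1,C_2$ |
| $B_3$ | $A_0A_4$ | $5k+2m$ | $k$ | $k+m$ | $C_0,A_1,A_4,C_1$ |
| $B_4$ | $C_4$ | $4k$ | $0$ | $k-m+1$ | $C_0,A_4,C_1,C_2$ |
| $C_1$ | $B_0B_2B_4B_3B_1$ | $10k+2m$ | $3k+m$ | $4k+1$ | $A_0,A_2,B_1,B_2$ |
| $C_0$ | $B_0B_2B_4B_3$ | $9k+2m$ | $3k$ | $3k+m$ | $A_0,A_1,A_2,A_3$ |
| $C_2$ | $B_0B_2B_4;\ A_2$ | $8k+2m$ | $2k$ | $3k+m$ | $A_0,A_1,A_2,A_3$ |
| $C_3$ | $B_0;\ A_2A_3A_1$ | $7k+2m$ | $k$ | $3k+m$ | $A_0,A_2,A_3,B_1$ |
| $C_4$ | $A_2A_3$ | $5k+m$ | $0$ | $2k$ | $B_0,B_1,B_2,B_4$ |

*Condition 1.* By the last column, every group occurs in three rows belonging to groups of size $k$ and in one row belonging to a group of size $m$. Every stream therefore lies in exactly $3k+m=\delta$ sets $\mathcal X(s)$.

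*Condition 2.* Let $s\in G$ be a stream of $v$, and let $t\in\mathcal R(s)$. Let $s'$ be the last stream of $v$ before $t$, let $G'$ be its group, and let $j$ be the number of streams of $G'$ after $s'$. The right-hand side of condition 2 is $\delta+\mathrm{own}(G')+j$. Because of the alternation inside brackets, at most $\mathrm{nb}(G')+j+\ell(G')$ streams of neighbors follow $s'$. It therefore suffices to check the following: for $G'=G$, and for each later group $G'$ of the same user, row $G$ contains at least $\mathrm{need}(G')$ streams later than $G'$. This follows from $m\ge1$ and from (4):

- Rows $A_1,A_2,A_0$ contain $4k+m$ streams, all later than $A_0$. Each of the first four $A$-rows contains $2k+m$ streams later than $A_4$, and row $A_4$ contains $2k$ such streams.
- Rows $B_1,B_0,B_2$ contain $5k+m$ streams, all later than $B_2$. Each of the first four $B$-rows contains $A_0$ and $A_4$, which give $k+m$ streams later than $B_3$ and $k$ streams later than $B_4$. Row $B_4$ contains $k$ streams later than $B_4$.
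- Row $C_1$ contains $4k+m$ streams later than $C_1$. Each of the first four $C$-rows contains $3k+m$ streams later than $C_3$, and every $C$-row contains $2k$ streams later than $C_4$.

*Condition 3.* We use the following priority lists, with any order inside each group:

- at type $A$, the lists $B_1B_2B_3B_4B_0$ and $C_0C_2C_3C_1C_4$;
- at type $B$, the lists $C_4C_1C_3C_2C_0$ and $A_0A_4A_1A_3A_2$;
- at type $C$, the lists $B_0B_2B_4B_3B_1$ and $A_2A_3A_1A_4A_0$.

Every row of Table I other than $A_4$ consists of initial segments of these lists. Row $A_4$ is the intersection of $\mathcal I(s)$ with the initial segment $B_1B_2B_3B_4$. For the other two neighbors we use the empty segment.

Lemma 1 now gives a one-shot scheme with $d_v=4k+m$ for all $v$.

### B. Converse

Consider a one-shot scheme in which the layers of user $v$ contain $b_{v,1},b_{v,2},\dots$ streams, and put

$$
n_v=\sum_{l<l'}b_{v,l}b_{v,l'}=\tfrac12\Big(d_v^2-\sum_l b_{v,l}^2\Big).
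$$

The next lemma extends the counting bound of [4], [5] to layered decoding.

**Lemma 2.** *With probability one, every one-shot scheme satisfies*

$$
\sum_{\{u,v\}\in\mathcal E}d_ud_v\le\sum_{v\in\mathcal V}\big[\,2d_v(M-d_v)+n_v\big]. \tag{5}
$$

*Proof.* See Appendix C. ∎

As in [1], we pass to sums over triangles. Let $\mathcal T$ be the set of triangles $T(p)$ and $T'(p)$ that meet $\mathcal V$. For $\Delta\in\mathcal T$ put $d_\Delta=\sum_{v\in\Delta\cap\mathcal V}d_v$, and let $D=\sum_vd_v$, which we may assume is positive. Each sector lies in two of these triangles and each edge in one. Hence

$$
\sum_{\Delta}d_\Delta=2D,\qquad \sum_\Delta d_\Delta^2=2\sum_vd_v^2+2\sum_{\{u,v\}\in\mathcal E}d_ud_v ,
$$

and (5) is equivalent to

$$
\sum_\Delta d_\Delta^2+\sum_vd_v^2+\sum_{v,l}b_{v,l}^2\le4MD .
$$

By the Cauchy–Schwarz inequality, the three sums are at least $4D^2/|\mathcal T|$, $D^2/|\mathcal V|$ and $D^2/(L|\mathcal V|)$. The third is also at least $D$, since the $b_{v,l}$ are integers. Dividing by $D$ gives

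$$
\Big(\frac{4|\mathcal V|}{|\mathcal T|}+1\Big)\bar d+\max\Big\{1,\frac{\bar d}{L}\Big\}\le4M .
$$

Since $4|\mathcal V|/|\mathcal T|=6+\mathcal O(1/\sqrt{|\mathcal V|})$, Theorem 2 follows. ∎

## IV. Networks with Intra-Cell Interference

In this section we consider the graph $\hat{\mathcal G}$, let the three receivers of each cell process their signals jointly, and require $L=1$. This is the setting of [1, Theorem 3], where $d_0(M)$ is achieved. That value is not optimal for any $M$.

**Theorem 3.** *In $\hat{\mathcal G}$, with joint processing within each cell and with whole-message passing, there is a one-shot linear scheme with*

$$
\bar d\ge\frac M2+\frac16\Big\lfloor\frac{3M}{7}\Big\rfloor-\mathcal O\big(1/\sqrt{|\mathcal V|}\big).
$$

*For $M=2$ there is one with $\bar d\ge13/12-\mathcal O(1/\sqrt{|\mathcal V|})$.*

The scheme collects desired signals over the intra-cell links. It is therefore not topologically robust, and does not conflict with the compound converse [1, Theorem 5].

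### A. Achievability

We design the scheme on the infinite graph, drawing auxiliary channel matrices where needed, and then silence the cells that are not contained in $\mathcal V$. This accounts for the boundary term.

The cells $K(p)$, $p=i\xi+j\eta$, are decoded by increasing $i-j$. The induced order is $B,A,C$ in every triangle $T$, and $A,B,C$ in every triangle $T'$. After cancellation, the remaining out-of-cell interference is as follows:

- receiver $C(p)$ sees none;
- receiver $A(p)$ sees $C(p)$, $C(p-\eta)$ and $B(p+\xi-\eta)$;
- receiver $B(p)$ sees $C(p)$, $C(p-\xi)$ and $A(p)$.

Let $x=\lfloor3M/7\rfloor$. Choose integers $y\in[x,M]$ and $z_0,z_1\in[2x,M]$ with

$$
x+2y+z_0+z_1=3M . \tag{6}
$$

This is possible because $2x<M$, so that $2y+z_0+z_1$ takes every integer value in $[6x,4M]$, and because $6x\le3M-x$. We read the index of $z_j$ modulo 2.

Each user $C(p)$ transmits in an $x$-dimensional subspace. We choose these subspaces successively along each line $p+\mathbb Z\eta$, so that $C(p)$ and $C(p-\eta)$ occupy the same subspace at receiver $A(p)$. We extend that subspace to dimension $y$, and let $B(p+\xi-\eta)$ send $y$ streams in the preimage of the extension. At receiver $B(p)$ we choose a $z_j$-dimensional subspace containing the signals of $C(p)$ and $C(p-\xi)$, and let $A(p)$ send $z_j$ streams in its preimage. Every transmit subspace has now been specified exactly once.

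After projecting out the interference, cell $K(p)$ has $M+(M-y)+(M-z_{j-1})$ dimensions left. By (6) this equals its number of streams, $x+y+z_j$. All precoders and projections depend only on out-of-cell channels. As the nine channel matrices within the cell vary, its square effective channel matrix therefore takes every possible value, and so it is invertible with probability one. The average number of streams per cell is $x+y+(z_0+z_1)/2=(3M+x)/2$, which proves the first claim.

For $M=2$, let $C(p)$ send one stream if $i$ is even and none if $i$ is odd. Each receiver $B(p)$ then sees a single stream of type $C$, so $z_j\ge1$ suffices. Take $y=1$. Along the lines of cells with $i$ even take $(z_0,z_1)=(1,2)$, and along those with $i$ odd take $(2,2)$. These choices are consistent, since $A(p)$ and $B(p)$ lie in cells with the same index $i$. Equation (6) holds in every cell, and the average is $13/4$ streams per cell. ∎

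## V. Beyond One-Shot Schemes

We now return to the receivers of Definition 2, without joint processing, and allow arbitrary codes. The next two theorems hold for both $\mathcal G$ and $\hat{\mathcal G}$. For $M,L\ge1$ define

$$
d^*_L=M\Big(1-\frac1{\lceil3L/2\rceil}\Big).
$$

**Theorem 4.** *For every $\varepsilon>0$, there is an $L$-layer scheme with $d_v\ge d_L^*-\varepsilon$ for all $v\in\mathcal V$.*

**Theorem 5.** *Every $L$-layer scheme, linear or not and with any block length, satisfies $\bar d\le d_L^*+\mathcal O(1/\sqrt{|\mathcal V|})$.*

For $L=1,2,3,4$ the optimum is $M/2$, $2M/3$, $4M/5$ and $5M/6$, and it tends to the interference-free value $M$. The limit of $4/7$ per antenna in Section III is therefore due to one-shot linear precoding.

The proofs are in Appendices D and E. The scheme uses real interference alignment [3] and decodes coefficients of monomials successively, as in cooperation alignment [13]. The converse starts from a layered form of the two-user bound of [17], which already settles $L=1$.

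## VI. Conclusions

We have shown that interleaving the decoding of streams raises the one-shot DoFs of the sectored uplink from $M/2$ to $\lfloor(4M-1)/7\rfloor$ per sector for large $M$, and that this number of streams per sector is optimal for every $M$. We have also improved the whole-message DoFs with joint processing in each cell, and determined the information-theoretic DoFs for every number of layers.

Three questions remain. First, when users send different numbers of streams, a gap of at most $11/21$ remains in the one-shot average for $M\not\equiv2\pmod 7$. Second, we have no matching converse for Theorem 3. Third, Lemma 1 is an existence statement that assumes global channel knowledge. A local closed-form construction, such as the one given for $L=1$ in [1], would be of practical interest.

## Appendix A: Proof of Lemma 1

Following the approach of [4]–[6], we exhibit one channel and one solution at which the Jacobian of (2) has full row rank. Assignments of equations to nodes also appear in [4] and [6]. The additional difficulty here is that the direct links take part in (2). Condition 3 is similar to the exclusion of alternating cycles in [19].

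Number the streams of user $v$ by $1,\dots,d_v$ in decoding order, and identify them with the first $d_v$ coordinates of $\mathbb C^M$. Call the other $M-d_v$ coordinates *spare*.

Fix an ordered pair of neighbors $(v,u)$. Let $\beta_t$ be the position of $t\in\mathcal S_u$ in the priority list. For $s\in\mathcal S_v$, let $\alpha_s$ be the length of its initial segment plus $1/2$. Then $\alpha_s\ne\beta_t$, and a stream $t\in\mathcal I(s)\cap\mathcal S_u$ lies in $\mathcal X(s)$ if and only if $\alpha_s>\beta_t$. For a large parameter $\lambda$, set

$$
\begin{aligned}
\mathbf H_{vu}[i,t]&=\lambda^{\beta_t}g_{it}&&\text{if }t\in\mathcal S_u,\text{ and }i\text{ is spare or is a stream of }v\text{ with }i\succ t,\\
\mathbf H_{vu}[s,j]&=\lambda^{\alpha_s}g_{sj}&&\text{if }s\in\mathcal S_v\text{ and }j\text{ is a spare coordinate of }u.
\end{aligned}
$$

All other entries are zero. The constants $g$ are generic, and are chosen separately for each link. Let $\kappa=M+1$ and $\mathbf H_{vv}=\mathrm{diag}(\lambda^{-2\kappa i})_{i=1}^M$. The coordinate vectors $\mathbf u_s=\mathbf v_s=\mathbf e_s$ then satisfy (2) and (3).

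Consider perturbations

$$
\mathbf u_s=\mathbf e_s+\mathbf a_s,\qquad \mathbf v_t=\mathbf e_t+\mathbf b_t+\lambda^{-\kappa}\mathbf c_t .
$$

Here $\mathbf a_s$ is supported on the spare coordinates and the user's own streams after $s$. The vector $\mathbf b_t$ is supported on the spare coordinates, and $\mathbf c_t$ on the user's own streams before $t$.

For streams $i<j$ of the same user, the linear part of (2) is

$$
\lambda^{-2\kappa j}\mathbf a_i[j]+\lambda^{-2\kappa i-\kappa}\mathbf c_j[i].
$$

After multiplication by $\lambda^{2\kappa i+\kappa}$, it tends to $\mathbf c_j[i]$ as $\lambda\to\infty$.

For $t\in\mathcal I(s)$, the linear part of (2) is

$$
\lambda^{\beta_t}\sum_i\mathbf a_s[i]\,g_{it}+\lambda^{\alpha_s}\sum_jg_{sj}\,\mathbf b_t[j]+\big(\text{a form in }\mathbf c_t\text{ with coefficients }\mathcal O(1/\lambda)\big).
$$

After division by $\lambda^{\max\{\alpha_s,\beta_t\}}$, it tends to $\sum_i\mathbf a_s[i]g_{it}$ if $t\in\mathcal R(s)$, and to $\sum_jg_{sj}\mathbf b_t[j]$ if $t\in\mathcal X(s)$.

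The limit of the rescaled Jacobian is thus block diagonal, and each block has full row rank:

- The block of the variables $\mathbf c$ is an identity matrix.
- The block of $\mathbf b_t$, $t\in\mathcal S_u$, has generic entries and $M-d_u$ columns. By condition 1 it has at most that many rows.
- In the block of $\mathbf a_s$, list the rows $t\in\mathcal R(s)$ from latest to earliest. By condition 2, the $n$th row has at least $n$ generic entries. It can therefore be chosen outside the span of the preceding rows.

These are finitely many nonempty Zariski-open conditions on the constants $g$, so they hold simultaneously. The Jacobian then has full row rank for some finite $\lambda$.

By the implicit function theorem, (2) and (3) are solvable for all channels in a Euclidean neighborhood of this one. By Chevalley's theorem, the set of channels for which they are solvable is constructible. A constructible subset of a complex affine space that contains a ball contains the complement of a proper algebraic subset. It therefore has probability one. ∎

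## Appendix B: Proof of Theorem 1

Let $m=\lfloor r/2\rfloor\in\{1,2,3,4\}$. Checking $r=2,\dots,8$ gives $\lfloor(4M-1)/7\rfloor=4k+m$.

### A. $r$ is even

Here $M=7k+2m$ and $d_0(r)=m$, so the construction of Section III-A proves the claim.

### B. $r$ is odd

Here $M=7k+2m+1$. We start from the order and the assignment of Section III-A, and give every user $B(p)$ one more stream $b_*$, with stamp $26+40i+60j$. Users of type $B$ have $\delta$ spare coordinates, and users of types $A$ and $C$ have $\delta+1$.

Let $\mathcal X(b_*)$ consist of all streams of the neighbor $C$ in $T$ and of the neighbor $A$ in $T'$. By the time stamps, these all follow $b_*$. Then $\mathcal R(b_*)$ consists of $A_3,A_4$ in $T$ and $C_4$ in $T'$, so it has $3k\le\delta$ elements. We place $b_*$ in no set $\mathcal X(s)$, and put it at the end of the priority lists. Condition 3 is then preserved.

Each stream of type $A$ or $C$ lies in one more set $\mathcal X(s)$ than before. The stream $b_*$ belongs to $\mathcal I(s)$ only for streams of the $A$ in $T$ and of the $C$ in $T'$. Hence each set $\mathcal R(s)$ at a receiver of type $A$ or $C$ gains at most one element. The extra spare coordinate covers both increases, so conditions 1 and 2 hold and Lemma 1 applies.

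Rotation by $120^\circ$ about the center of $T(0)$ preserves the infinite graph and permutes the types cyclically. We may therefore assume that at least a third of the sectors in $\mathcal V$ have type $B$. This gives $\bar d\ge4k+m+1/3=4k+d_0(r)$.

### C. A prescribed number of layers

Let $L=4k'+1$, so that $M=b(7k'+2)$ for an integer $b$. Take the construction of Section III-A with parameters $(k',1)$, which has $L$ streams per user, and replace every stream by a layer of $b$ consecutive streams. The copies inherit the assignment and the priorities. All counts in Lemma 1 scale by $b$, so its conditions are preserved. We obtain $d_v=bL=4LM/(7L+1)$. ∎

## Appendix C: Proof of Lemma 2

By (2) and (3), the matrix $(\mathbf u_s^{\mathsf T}\mathbf H_{vv}\mathbf v_t)_{s,t\in\mathcal S_v}$ is triangular and invertible. The filters of each user are therefore linearly independent, and so are its transmit vectors. In particular $d_v\le M$. After discarding empty layers there are finitely many choices of layer sizes and order, so it suffices to treat one of them.

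Let $U_v^l$ be the span of the filters of the first $l$ layers of $v$. Let $V_v^l$ be the span of the transmit vectors of layer $l$ and all later layers of $v$. The spaces $(U_v^l)_l$ and $(V_v^l)_l$ form two partial flags in $\mathbb C^M$, and each belongs to a flag variety of dimension $d_v(M-d_v)+n_v$.

Condition (2) implies that $\mathbf u^{\mathsf T}\mathbf H_{vu}\mathbf v$ vanishes on $U_v^l\times V_u^{l'}$ whenever $u\in\mathcal N(v)\cup\{v\}$ and layer $l$ of $v$ precedes layer $l'$ of $u$. Fix the flags and choose bases adapted to them. These requirements then say that certain distinct entries of the channel matrices vanish. There are $n_v$ such entries in $\mathbf H_{vv}$. For an edge $\{u,v\}$, there are $d_ud_v$ such entries in $\mathbf H_{vu}$ and $\mathbf H_{uv}$ together, since exactly one stream of each pair comes first.

Let $h$ be the dimension of the space of all channels. The variety of flags and channels that meet these requirements has dimension

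$$
h+\sum_v2\big[d_v(M-d_v)+n_v\big]-\sum_vn_v-\sum_{\{u,v\}\in\mathcal E}d_ud_v .
$$

If (5) fails, this is less than $h$, and the projection to the space of channels has measure zero. ∎

## Appendix D: Proof of Theorem 4

We use the following consequence of the theorem of Kleinbock and Margulis [18]. Let $1,f_1,\dots,f_{D-1}$ be linearly independent real analytic functions on a connected open set. For almost every point $\mathbf g$ and every $\epsilon>0$, there is $\kappa>0$ such that

$$
\Big|c_0+\sum_ic_if_i(\mathbf g)\Big|\ge\kappa\,\|\mathbf c\|_\infty^{-(D-1)-\epsilon}\qquad\text{for all }\mathbf c\in\mathbb Z^D\setminus\{0\}. \tag{7}
$$

Let $J=\lceil3L/2\rceil$. Multiply (1) by $\mathbf H_{vv}^{-1}$ and separate real and imaginary parts. Each of the $2M$ real outputs of a sector takes the form

$$
y_a=x_a+\sum_b\pm g_{ab}x_b+z_a,
$$

where $b$ runs over the real inputs of its neighbors. Each $g_{ab}$ is a coordinate of the vector $\mathbf g$ formed by the real and imaginary parts of the entries of all matrices $\mathbf H_{vv}^{-1}\mathbf H_{vu}$, $u\in\mathcal N(v)$. This vector has a density.

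Fix $N$, and let $\mathcal M_j$ be the set of monomials in $\mathbf g$ of total degree $N+j$. Put $D=\sum_{j=1}^J|\mathcal M_j|$ and $Q=\lfloor P^{1/(2D+4\epsilon)}\rfloor$. We transmit

$$
x_a=\gamma\sum_{j=1}^{J-1}\sum_{\mu\in\mathcal M_j}\mu(\mathbf g)\,s_{a,\mu},\qquad s_{a,\mu}\in\{-Q,\dots,Q\},
$$

where $\gamma=\Theta(\sqrt P/Q)$ is chosen to meet the power constraint. The symbols with $\mu\in\mathcal M_j$ form *level* $j$.

The noiseless output is $\gamma\sum_\mu\mu(\mathbf g)c_{a,\mu}$, where $\mu$ runs over $\mathcal M_1\cup\dots\cup\mathcal M_J$ and the $c_{a,\mu}$ are integers of size $\mathcal O(Q)$. For $\mu\in\mathcal M_j$ with $j<J$,

$$
c_{a,\mu}=s_{a,\mu}+\big(\text{a signed sum of the neighbors' symbols of level }j-1\big), \tag{8}
$$

and the sum is empty for $j=1$.

Apply (7), on each open orthant, to the ratios of these $D$ monomials to one of them. Distinct coefficient vectors give outputs at distance $\Omega(\sqrt P\,Q^{-D-\epsilon})=\Omega(Q^\epsilon)$. A nearest-point decision therefore recovers all $c_{a,\mu}$, except in slots where the noise is at least half of this distance. Such slots occur independently over time, with probability $\pi_P\to0$.

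Encode each sequence $s_{a,\mu}$ with a code that corrects a fraction $2\pi_P$ of errors. By the Gilbert–Varshamov bound, its rate can be $(1-o(1))\log Q$. By (8), a receiver can then decode its level $j$ reliably as soon as its neighbors have decoded their level $j-1$.

Decoding takes $3L$ turns, given cyclically to the types $A,B,C$. In turn $\tau$, each user of the current type decodes, as one layer, all its remaining levels up to $\min\{\lceil\tau/2\rceil,J-1\}$. This is possible for $\tau\le2$, since level 1 needs no help. For $\tau>2$, its neighbors have the other two types and acted in turns $\tau-1$ and $\tau-2$. They have therefore reached level $\min\{\lceil\tau/2\rceil-1,J-1\}$. The last turn of each user has $\tau\ge3L-2$, and $\lceil(3L-2)/2\rceil=J-1$, so all levels are decoded.

Every user achieves

$$
d_v=\frac{M\sum_{j<J}|\mathcal M_j|}{D+2\epsilon}.
$$

As $N\to\infty$, the ratios $|\mathcal M_j|/|\mathcal M_1|$ tend to 1, and $d_v$ tends to $M(J-1)/J$. ∎

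## Appendix E: Proof of Theorem 5

Fix a triangle $T(p)=\{a,b,c\}\subseteq\mathcal V$, and let $J=\lceil3L/2\rceil$. Let $R_v^{(t)}$ be the total rate of those layers of $v$ that are among the first $t$ layers decoded in the network.

### A. A bound at every decoding step

We claim that there is $\Gamma=M\log P+\mathcal O(1)$ such that

$$
R_v^{(t)}+R_u-R_u^{(t)}\le\Gamma\qquad\text{for all }t\text{ and all }u,v\in\{a,b,c\}. \tag{9}
$$

For $u=v$ this is the single-user bound. For $u\ne v$, let $W$ be the layers of $v$ decoded by step $t$, let $W'$ be the layers of $u$ not yet decoded, and let $S$ be all other layers in the network. Let $n$ be the block length. Then $W$ is reliably decodable from $(\mathbf y_v^n,S)$, and $W'$ is reliably decodable from $(\mathbf y_u^n,S,W)$.

Given $(S,W)$, the two observations reduce to $\mathbf H_{vu}\mathbf x_u+\mathbf z_v$ and $\mathbf H_{uu}\mathbf x_u+\mathbf z_u$. Hence

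$$
I(W';\mathbf y_u^n\mid\mathbf y_v^n,S,W)\le n\big[h(\mathbf z_u-\mathbf H_{uu}\mathbf H_{vu}^{-1}\mathbf z_v)-h(\mathbf z_u)\big]=n\,\mathcal O(1).
$$

By Fano's inequality,

$$
\begin{aligned}
H(W)+H(W')&\le I(W;\mathbf y_v^n\mid S)+I(W';\mathbf y_v^n\mid S,W)+n\,\mathcal O(1)+o(n)\\
&=I(W,W';\mathbf y_v^n\mid S)+n\,\mathcal O(1)+o(n)\\
&\le n\big(M\log P+\mathcal O(1)\big)+o(n).
\end{aligned}
$$

This proves (9).

### B. Combining the bounds

Put $\delta_u=\Gamma-R_u\ge0$ and $F(t)=\max\{R_a^{(t)},R_b^{(t)},R_c^{(t)}\}$. By (9), $F(t)\le R_u^{(t)}+\delta_u$ for each $u\in\{a,b,c\}$.

Write the owners of the triangle's layers in decoding order, and merge equal adjacent letters. This gives a word in which each of $a,b,c$ occurs at most $L$ times. We may assume that it is nonempty. If the word is cut into consecutive pieces, and the $i$th piece does not contain the letter $u_i$, then

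$$
\Gamma\le\sum_i\delta_{u_i}. \tag{10}
$$

Indeed, $F(0)=0$. During the $i$th piece $R_{u_i}^{(t)}$ is constant, so $F$ increases by at most $\delta_{u_i}$. If the last piece starts after step $t$ and omits $u$, then $\Gamma=R_u^{(t)}+\delta_u\le F(t)+\delta_u$.

Let $\sigma=\delta_a+\delta_b+\delta_c$, and give the letter $u$ the weight $w_u=\sigma/2-\delta_u$. The three weights sum to $\sigma/2$, and the weights of any two distinct letters sum to the $\delta$ of the third. We show that $\Gamma\le J\sigma/3$.

*Case 1: some weight, say $w_a$, is negative.* Cut the word so that each piece contains exactly one occurrence of $b$ or $c$, using a single piece if there is none. By (10), $\Gamma\le L(\delta_b+\delta_c)\le L\sigma/2$.

*Case 2: all weights are nonnegative and the length is even.* Cut the word into pairs. Each pair consists of distinct letters, and contributes the sum of their weights to (10). Hence $\Gamma\le L\sigma/2$.

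*Case 3: all weights are nonnegative and the length is odd.* Let $y$ be a least frequent letter. It cannot fill all the odd positions, so some odd position holds a letter $x\ne y$. Make that letter a piece by itself, with contribution $w_x+w_y$, and cut the rest into pairs. If the length is less than $3L$, then $y$ occurs fewer than $L$ times, and again $\Gamma\le L\sigma/2$. If the length is $3L$, then $L$ is odd and all letters are equally frequent. We may then choose $y$ with $w_y\le\sigma/6$, which gives $\Gamma\le(3L+1)\sigma/6=J\sigma/3$.

In all cases $\sigma\ge3\Gamma/J$, and so

$$
R_a+R_b+R_c=3\Gamma-\sigma\le3\Gamma(1-1/J).
$$

Thus $d_a+d_b+d_c\le3d_L^*$. The triangles $T(p)\subseteq\mathcal V$ are disjoint and cover all but $\mathcal O(\sqrt{|\mathcal V|})$ sectors, and each remaining sector has $d_v\le M$. Summing completes the proof. ∎
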